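\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}{\trivlist \item[\hskip \labelsep\mbox{\it Proof:}]}{\hfill\mbox{$\square$}\endtrivlist}

\title{On order bounds for sparse ideals of Lie derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the ideal generated by all the derivatives of a polynomial system along polynomial vector fields is integral over the derivatives of order at most an explicit mixed volume. The bound is singly exponential in the number of variables and has the optimal order in the degree. It does not depend on the number of parameters in the coefficients. The previously known bound, which came from the length of the chain of ideals itself, was doubly exponential in the number of variables and parameters. We deduce a uniform bound for the cyclicity of a polynomial on the trajectories of a family of vector fields. We also bound the Noether exponent of these ideals and the degrees in their Nullstellensatz.
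\end{abstract}

\section{Introduction}

Let $f$ be a polynomial and $\xi$ a polynomial vector field in $n$ variables. The Lie derivatives $f,\xi f,\xi^2f,\dots$ are, up to factorials, the Taylor coefficients of $f$ along the trajectories of $\xi$. The ideals $I_m=(f,\xi f,\dots,\xi^mf)$ form an ascending chain, whose union $I_\infty$ is the \emph{Bautin ideal} of this family of power series. The basic effective problem is to decide how many derivatives determine $I_\infty$. It can be posed for the ideal itself, for its integral closure or for its radical.

For the radical, the problem amounts to estimating the multiplicity of a zero of $f$ on a trajectory, and it is well understood. A bound of optimal order in $\deg(f)$ was given in \cite{Nesterenko88}, a bound singly exponential in $n$ in \cite{Gabrielov99}, and bounds with both properties, also in terms of Newton polytopes, in \cite{Binyamini16} and \cite{Binyamini14}. For the ideal itself, Novikov and Yakovenko \cite{NY99} proved that the chain stabilizes after $d^{n^{O(n^2)}}$ steps, where $d$ bounds the degrees. If the coefficients depend on parameters, these have to be counted among the $n$ variables.

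The radical does not suffice to count zeros in a family, because zeros may be born from a trajectory on which $f$ vanishes identically. They are controlled by the Bautin ideal (see \cite{FY97}) and in fact by its integral closure. This led Hauser, Risler and Teissier \cite{HRT99} to introduce the \emph{reduced Bautin index}, which in our setting is the least $m$ such that $I_\infty\subset\overline{I_m}$. Yomdin \cite{Yomdin98} derived a cyclicity bound from multiplicity estimates when the trajectory is fixed and only $f$ varies, so that the Taylor coefficients are linear in the parameters. When the initial point and the vector field also vary, we know of no previous bound for the reduced Bautin index other than the one that follows from \cite{NY99}.

For ideals given by their generators, the effective Nullstellensatz shows that radicals and integral closures obey singly exponential bounds (see \cite{Kollar88}, \cite{EinLaz99}, \cite{Hickel01}, \cite{Jelonek05}). In the sparse setting, bounds in terms of volumes and mixed volumes are due to Sombra \cite{Sombra99} and to Herrero, Jeronimo and Sabia \cite{HJS}. In this paper, we obtain bounds of this type for the ideals $I_\infty$, for which no generators of small degree are available.

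Our main result (Theorem \ref{thm:main}) states that $I_\infty\subset\overline{I_\mu}$, where $\mu$ is a mixed volume built from the supports of the derivatives of order at most $n$. It holds for any number of polynomials and vector fields, with coefficients in an arbitrary $\Q$-algebra. For polynomials of degree at most $D$ and vector fields of degree at most $d$, it gives
$$\mu\le n\prod_{j=0}^{n-1}\big(D+j(d-1)\big),$$
whatever the number of parameters. This is no larger than the bound in \cite{Binyamini16} for the radical, and for $D=d$ it is optimal up to a factor depending only on $n$ (Example \ref{ex:universal}). The same number bounds the cyclicity in any polynomial family (Corollary \ref{coro:cyclicity}). Over a field, we also bound the Noether exponent of $I_\infty$ (Theorem \ref{thm:Noether}) and the orders and degrees in the corresponding Nullstellensatz (Corollary \ref{coro:Nullst}).

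The proofs rest on the fact that each Rees valuation of $I_\infty$ is already detected by the derivatives of order at most $n$ (Lemma \ref{lem:key}). To bound the index, we rescale time and estimate, by a theorem of Perron type, how fast the values of these valuations can change. The use of Rees valuations in the effective Nullstellensatz comes from \cite{EinLaz99} and \cite{Hickel01}, that of Perron's theorem from \cite{Jelonek05} and, in sparse form, from \cite{HJS}. The compatibility of derivations with normalization is due to Seidenberg \cite{Seidenberg66}.

We do not bound the exact length of the chain. Also, the radius in our cyclicity bound is not effective, so we do not count zeros in a prescribed domain (for that problem, see \cite{NY99} and \cite{BinSal26}).

\section{Preliminaries}

All rings are commutative and contain $\Q$. Let $B$ be a ring, $n\ge1$ and $x=(x_1,\dots,x_n)$. We fix polynomials $f_1,\dots,f_s\in B[x]$ and $B$-linear derivations $\xi_1,\dots,\xi_r$ of $B[x]$, which need not commute. A \emph{derivative of order $m\ge0$} is a polynomial $\xi_{i_1}\cdots\xi_{i_m}f_l$. We write $I_m$ for the ideal generated by the derivatives of order at most $m$, and $I_\infty=\bigcup_mI_m$. An ideal is \emph{stable} if every $\xi_i$ maps it into itself.

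Our notation for supports is that of \cite{HJS}. Thus $\Delta_n=\{0,e_1,\dots,e_n\}$ and, for a finite set $\cA\subset(\Z_{\ge0})^n$, we put $\widetilde\cA=\{0\}\times\cA\subset\Z^{n+1}$ and $e_0=(1,0,\dots,0)\in\Z^{n+1}$. Volumes and mixed volumes of finite sets are those of their convex hulls, normalized by $MV_n(\cA,\dots,\cA)=n!\,Vol_n(\cA)$. Mixed volumes are monotone, and they bound the number of isolated solutions in the torus of a square system with the given supports (Bernstein's theorem \cite{Bernstein75}).

We fix finite sets $\Delta_n\subset\cA_0\subset\cA_1\subset\dots\subset\cA_n\subset(\Z_{\ge0})^n$ such that $\cA_j$ contains the support of every derivative of order at most $j$. For instance, let $P$ contain the supports of the $f_l$, and let $Q$ contain $0$ and the supports of the Laurent polynomials $\xi_i(x_h)/x_h$. Then we may take for $\cA_j$ the union of $\Delta_n$ and the nonnegative points of $P+Q+\dots+Q$, with $j$ copies of $Q$. Our bounds are expressed in terms of
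\begin{align*}
M&:=MV_n(\cA_0,\dots,\cA_{n-1}),\\
\mu&:=MV_{n+1}\big(\widetilde\cA_0,\ \widetilde\cA_1\cup\{e_0\},\ \widetilde\cA_2\cup\{2e_0\},\dots,\widetilde\cA_n\cup\{ne_0\}\big).
\end{align*}

\begin{remark}\label{rem:dense}
By monotonicity, $M\le n!\,Vol_n(\cA_{n-1})$ and $\mu\le n\cdot n!\,Vol_n(\cA_n)$.

Assume that $\deg(f_l)\le D$ and $\deg(\xi_i(x_h))\le d$ for all $l,i,h$, with $D,d\ge1$, and set $d_j:=D+j(d-1)$. Taking for $\cA_j$ all the exponents of degree at most $d_j$, we get
$$M=d_0\cdots d_{n-1}\quad\hbox{and}\quad\mu\le n\,d_0\cdots d_{n-1}.$$
Indeed, the simplex $\Sigma$ with vertices $\widetilde\Delta_n\cup\{(n/d_n)e_0\}$ has normalized volume $n/d_n$, and $\widetilde\cA_j\cup\{je_0\}\subset d_j\Sigma$ because $j/d_j\le n/d_n$.
\end{remark}

The integral closure $\overline J$ of an ideal $J$ consists of the elements $g$ that satisfy an equation $g^e+a_1g^{e-1}+\dots+a_e=0$ with $a_i\in J^i$. If $v$ is a valuation that is nonnegative on a Noetherian domain, $v(J)$ denotes the least value of an element of the ideal $J$. We will use the following known results, where $k$ denotes a field.

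\begin{itemize}
\item[(F1)] If $R$ is Noetherian, then $g\in\overline J$ if and only if $\varphi(g)\in\varphi(J)\,k[[\pi]]$ for every $k$ and every homomorphism $\varphi\colon R\to k[[\pi]]$. This is the valuative criterion \cite[Theorem 6.8.3]{SH06}, combined with Cohen's structure theorem.
\item[(F2)] A nonzero proper ideal $J\subset R=k[x]$ has finitely many \emph{Rees valuations} $w$, and $g\in\overline{J^m}$ if and only if $w(g)\ge m\,w(J)$ for all of them. Each $w$ is the valuation, with value group $\Z$, of a ring $S_\fq$, where $0\ne b\in J$, $S$ is the normalization of $R[J/b]$ and $\fq$ is a prime minimal over $bS$ (see \cite[Chapter 10]{SH06}).
\item[(F3)] Every ideal $J\subset k[x_1,\dots,x_n]$ satisfies $\overline{J^n}\subset J$. This is the Brian\c con--Skoda theorem (see \cite{LipSat81} and \cite[Chapter 13]{SH06}).
\item[(F4)] A derivation of a Noetherian domain containing $\Q$ preserves its normalization \cite{Seidenberg66}. If it preserves an ideal, then it preserves the primes minimal over that ideal \cite{Seidenberg67}.
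\end{itemize}

\section{The case without parameters}

In this section we bound the Noether exponent of $I_\infty$ over a field. We state the first lemma also over a power series ring, since we will need that case later.

\begin{lemma}\label{lem:key}
Let $B=k$ or $B=k[[\pi]]$, let $R=B[x]$, let $0\ne b\in I_\infty$ and let $S$ be the normalization of $R[I_\infty/b]$. If $B=k$, let $\fq$ be a prime minimal over $bS$ and $\rho=n-1$. If $B=k[[\pi]]$, let $\fq$ be a prime minimal over $\pi S$ and $\rho=n$. Let $w$ be the valuation of $S_\fq$.

Then there are $Y_0\in\{f_1,\dots,f_s\}$ with $w(Y_0)=w(I_\infty)$ and elements $Z_1,\dots,Z_\rho\in S_\fq$ whose residues are algebraically independent over $k$, such that each $Z_j$ is either a variable or the quotient by $Y_0$ of a derivative of order at most $j$.
\end{lemma}

\begin{proof}
As $B$ is excellent, $S$ is finite over $R[I_\infty/b]$. The prime $\fq$ has height one, so $S_\fq$ is a discrete valuation ring. By the dimension formula \cite[Theorem 15.6]{Matsumura86}, its residue field $E$ has transcendence degree $\rho$ over $k$.

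The identity
\begin{equation}\label{eq:quotient}
\frac{\xi_ig}{h}=\xi_i\Big(\frac gh\Big)+\frac gh\cdot\frac{\xi_ih}{h},
\end{equation}
with $g\in I_\infty$ and $h=b$, shows that $\xi_i$ preserves $R[I_\infty/b]$. By (F4), it preserves $S$. The ideal $bS=I_\infty S$ is stable, and so is $\pi S$ in the second case. Hence $\fq$ is stable, again by (F4). It follows that $\xi_i$ preserves $S_\fq$ and all the powers of its maximal ideal. Thus $w(\xi_ig)\ge w(g)$ for $g\in S_\fq$, and $\xi_i$ induces a $k$-linear derivation of $E$. In particular, $w(I_\infty)=w(Y_0)$ for some $Y_0\in\{f_1,\dots,f_s\}$.

Let $E_m\subset E$ be the field generated over $k$ by the residues of $x_1,\dots,x_n$ and of the quotients $Y/Y_0$, where $Y$ runs over the derivatives of order at most $m$. The element $b/Y_0$ is a unit of $S_\fq$ and an $R$-linear combination of such quotients. So $\bigcup_mE_m$ contains the image of $R[I_\infty/b]$, and $E$ is algebraic over it. Moreover, \eqref{eq:quotient} with $h=Y_0$ gives $\xi_i(E_m)\subset E_{m+1}$.

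Suppose that $E_{m+1}$ is algebraic over $E_m$ for some $m\ge0$, and let $F$ be the algebraic closure of $E_m$ in $E$. Then $\xi_i(E_m)\subset F$ and, by differentiating minimal polynomials in characteristic zero, $\xi_i(F)\subset F$. The residues of the elements $\xi_iY_0/Y_0$ lie in $E_1\subset F$. By \eqref{eq:quotient} and induction on the order, $F$ contains the residue of $Y/Y_0$ for every derivative $Y$. Hence $F=E$.

Therefore the transcendence degree of $E_m$ increases strictly with $m$ until it reaches $\rho$, and so it is at least $\min\{m,\rho\}$. Choose a transcendence basis of $E_0$ among its generators, and extend it successively with generators of $E_1,E_2,\dots$ The $j$th element chosen is one of the generators of $E_j$, as required.
\end{proof}

\begin{theorem}\label{thm:Noether}
Let $B=k$ be a field. Then $(\sqrt{I_\infty})^{mM}\subset\overline{I_\infty^{\,m}}$ for every $m\ge1$. In particular,
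$$(\sqrt{I_\infty})^{nM}\subset I_\infty,\quad\hbox{where } M=MV_n(\cA_0,\dots,\cA_{n-1}).$$
\end{theorem}

\begin{proof}
We may assume that $I_\infty$ is nonzero and proper. Let $w$ be one of its Rees valuations. Since $w(\sqrt{I_\infty})\ge1$, by (F2) and (F3) it suffices to prove that $w(I_\infty)\le M$.

Take $Y_0,Z_1,\dots,Z_{n-1}$ as in Lemma \ref{lem:key}. Let $Y_j$ be the variable or the derivative that defines $Z_j$, so that the support of $Y_j$ is contained in $\cA_j$ for $0\le j\le n-1$. If $G$ is a nonzero polynomial over $k$, then $w(G(Z))=0$. As $w(Y_0)>0$, the nonzero terms of a sum $\sum_eY_0^eG_e(Z)$ have distinct values. Consequently, the field
$$L=k(Y_0,Z_1,\dots,Z_{n-1})=k(Y_0,\dots,Y_{n-1})$$
has transcendence degree $n$, and $w(L^*)=w(Y_0)\Z$. So $w(I_\infty)=w(Y_0)$ is the ramification index of $w$ over $L$, which is at most $[k(x):L]$. This degree is the number of points in a generic fiber of $(Y_0,\dots,Y_{n-1})\colon\overline k^n\to\overline k^n$. These points lie in the torus and $0\in\cA_j$ for all $j$, so Bernstein's theorem gives $[k(x):L]\le M$.
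\end{proof}

If all the derivations are zero, the theorem gives the bound of \cite[Proposition 1]{HJS} multiplied by $n$. The next example shows that, in general, the degree of the vector field has to enter the bound as it does.

\begin{example}\label{ex:Noether}
Let $f=x_1^D$ and $\xi=x_2^d\partial_1+x_3^d\partial_2+\dots+x_n^d\partial_{n-1}$. The ideal $\sqrt{I_\infty}$ is stable, so it contains $x_1,x_2,\dots,x_n$. If $x_i$ is given the weight $d^{n-i}$, every nonzero derivative is weighted homogeneous of weight $Dd^{n-1}$. Hence $x_n^e\notin I_\infty$ for $e<Dd^{n-1}$. For $D=d$ and fixed $n$,
\begin{itemize}
\item the Noether exponent of this ideal is at least $d^n$;
\item the bound from Theorem \ref{thm:Noether} and Remark \ref{rem:dense} is at most $n\cdot n!\,d^n$;
\item the bound obtained by applying \cite{Kollar88} to an ideal $I_m$, with $m$ given by the multiplicity estimate in \cite{Binyamini16}, has order $d^{n^2+n}$.
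\end{itemize}
\end{example}

\section{The parametric case}

We now turn to the integral closure over an arbitrary ring of coefficients. The valuative criterion will reduce the problem to the ring $k[[\pi]]$, over which we can rescale the derivations by powers of $\pi$.

We begin with two auxiliary results. The first one is a weighted form of Perron's theorem, close to \cite[Proposition 4]{HJS} in its statement and its proof.

\begin{proposition}\label{prop:Perron}
Let $L$ be a field, and let $Y_0,\dots,Y_n\in L[x]$ be nonzero polynomials, with supports contained in $\cA_0,\dots,\cA_n$, that generate a field of transcendence degree $n$ over $L$. Let $\Phi\in L[T_0,\dots,T_n]$ generate the ideal of relations among them. Given integers $0\le m_j\le j$, write $m(\alpha)=\sum_jm_j\alpha_j$. Then
$$|m(\alpha)-m(\beta)|\le\mu\quad\hbox{for all $\alpha,\beta$ in the support of $\Phi$.}$$
\end{proposition}

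\begin{proof}
The ideal of relations is compatible with field extensions, so we may assume that $L$ is algebraically closed. The polynomial $\Phi$ is irreducible and is not a multiple of a variable. It defines an irreducible hypersurface $H\subset(L^*)^{n+1}$. There is a dense open set $U\subset H$ over which the map $(Y_0,\dots,Y_n)\colon(L^*)^n\to L^{n+1}$ has finite nonempty fibers.

Consider $\psi(c,t)=\Phi(c_0t^{m_0},\dots,c_nt^{m_n})$. The map $(c,t)\mapsto(c_0t^{m_0},\dots,c_nt^{m_n},t)$ is an automorphism of $(L^*)^{n+2}$. So $\psi$ is irreducible as a Laurent polynomial, and its zero set in the torus is identified with $H\times L^*$. The part corresponding to $(H\setminus U)\times L^*$ has dimension at most $n$, and hence it does not dominate the space of the $c$'s.

It follows that, for generic $c$, the nonzero roots $t$ of $\psi(c,t)$ are simple and satisfy $(c_0t^{m_0},\dots,c_nt^{m_n})\in U$. Their number is $\max m(\alpha)-\min m(\alpha)$, where $\alpha$ runs over the support of $\Phi$. Then the system
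$$Y_0(x)=c_0t^{m_0},\ \dots,\ Y_n(x)=c_nt^{m_n}$$
has finitely many solutions $(t,x)\in(L^*)^{n+1}$, and at least one for each of these roots. Since $0\in\cA_j$ and $m_j\le j$, the support of the $j$th equation lies in the convex hull of $\widetilde\cA_j\cup\{je_0\}$. By Bernstein's theorem, there are at most $\mu$ solutions.
\end{proof}

Assume now that $B=k[[\pi]]$ and $I_0\ne0$. For an integer $q\ge1$, let $R_q=k[[\pi^{1/q}]][x]$. We keep the notation $I_j$ for the extension of $I_j$ to $R_q$, and we write $\ord$ for the valuation of $k((\pi^{1/q}))$ with $\ord(\pi)=1$. For a positive $\tau\in\frac1q\Z$, define
$$\fa_\tau:=\sum_{j\ge0}\pi^{j\tau}I_j\subset R_q.$$
This is the ideal generated by all the derivatives of $f_1,\dots,f_s$ with respect to $\pi^\tau\xi_1,\dots,\pi^\tau\xi_r$.

\begin{lemma}\label{lem:slopes}
There is a finite set $\cL$ of affine functions $\Q\to\Q$, with slopes of absolute value at most $\mu$, that has the following property for all $q$ and $\tau$. Let $0\ne b\in\fa_\tau$, let $S$ be the normalization of $R_q[\fa_\tau/b]$, let $\fq$ be a prime minimal over $\pi S$, and let $w$ be the valuation of $S_\fq$, scaled so that $w(\pi)=1$. Then $w(\fa_\tau)=\lambda(\tau)$ for some $\lambda\in\cL$.
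\end{lemma}

\begin{proof}
Consider the tuples $(Y_j,\epsilon_j,m_j)_{0\le j\le n}$ such that, for each $j$, either $Y_j$ is a nonzero derivative of order $m_j\le j$ and $\epsilon_j=1$, or $Y_j$ is a variable and $\epsilon_j=m_j=0$. We keep those with $\epsilon_0=1$ for which $Y_0,\dots,Y_n$ generate a field of transcendence degree $n$ over $L=k((\pi))$. There are finitely many of them.

For each such tuple, fix a generator $\Phi=\sum_\alpha c_\alpha T^\alpha\in L[T]$ of the ideal of relations, and write $\epsilon(\alpha)=\sum_j\epsilon_j\alpha_j$ and $m(\alpha)=\sum_jm_j\alpha_j$. Let $\cL$ consist of all the functions
\begin{equation}\label{eq:lambda}
\tau\longmapsto\frac{\ord(c_\beta)-\ord(c_\alpha)+\big(m(\alpha)-m(\beta)\big)\tau}{\epsilon(\alpha)-\epsilon(\beta)},
\end{equation}
for all the tuples and all $\alpha,\beta$ in the support of $\Phi$ with $\epsilon(\alpha)\ne\epsilon(\beta)$. The denominators are nonzero integers, so the bound for the slopes follows from Proposition \ref{prop:Perron}.

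Given $q$, $\tau$ and $w$, apply Lemma \ref{lem:key} to the ring $k[[\pi^{1/q}]]$ and the derivations $\pi^\tau\xi_i$. We obtain a tuple $(Y_j,\epsilon_j,m_j)$ with $\epsilon_0=1$ and $w(Y_0)=w(\fa_\tau)$ such that the elements
$$Z_j=\pi^{m_j\tau}\,Y_j/Y_0^{\epsilon_j}\qquad(1\le j\le n)$$
have algebraically independent residues over $k$. So, for a polynomial $G$ over $k((\pi^{1/q}))$, the value $w(G(Z))$ is the least order of a coefficient of $G$. In particular, $Z_1,\dots,Z_n$ are algebraically independent over this field, and the tuple is one of those we kept.

The relation $\Phi(Y)=0$ can be written as
$$\sum_eY_0^e\,G_e(Z)=0,\qquad\hbox{where}\quad G_e(Z)=\sum_{\epsilon(\alpha)=e}c_\alpha\,\pi^{-m(\alpha)\tau}Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}.$$
As $\epsilon_0=1$, an exponent $\alpha$ is determined by $\epsilon(\alpha)$ and $\alpha_1,\dots,\alpha_n$, so the monomials in each $G_e$ are distinct. Thus each nonzero term $Y_0^eG_e(Z)$ has value
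$$\epsilon(\alpha)\,w(\fa_\tau)+\ord(c_\alpha)-m(\alpha)\tau$$
for some $\alpha$ in the support of $\Phi$ with $\epsilon(\alpha)=e$. Since the sum is zero, two nonzero terms with different $e$ have the same value. Solving for $w(\fa_\tau)$ gives \eqref{eq:lambda}.
\end{proof}

\subsection{Order bounds for the integral closure}

We first treat a point with coordinates in $k[[\pi]]$. For $y\in k[[\pi]]^n$ and an ideal $J\subset k[[\pi]][x]$, let $J(y)\subset k[[\pi]]$ be the image of $J$ under evaluation at $y$.

\begin{proposition}\label{prop:arcs}
Let $B=k[[\pi]]$. Then $I_\infty(y)=I_\mu(y)$ for every $y\in B^n$.
\end{proposition}

\begin{proof}
Suppose not. Then there are integers $N>\mu$ and $u\ge0$ such that $I_N(y)=(\pi^u)$ and $I_\mu(y)\subset(\pi^{u+1})$. In particular, $I_0\ne0$. Take $\cL$ from Lemma \ref{lem:slopes}, fix $q>N(|\cL|+1)$ and put
$$R=R_q,\qquad\mathcal T=\{\,i/q\mid1\le i\le|\cL|+1\,\}.$$

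We consider valuations $v$ of the fraction field of $R$, of arbitrary rank, that are nonnegative on $R$ and satisfy $v(\pi)>0$. We pass to the divisible hull of the value group and identify $c\in\Q$ with $c\,v(\pi)$. For $\tau\in\mathcal T$, we have $v(\fa_\tau)=\min_j\{v(I_j)+j\tau\}$, and the minimum exists because $R$ is Noetherian. We say that $v$ is \emph{$\tau$-late} if
$$v(I_j)+j\tau>v(\fa_\tau)\quad\hbox{for every }j\le\mu.$$
The \emph{level} of $v$ is $\ell_\tau(v):=\inf\{c\in\Q\mid v(\fa_\tau)\le c\}\in[0,\infty]$. We will prove three claims.

\medskip
\noindent\emph{(a) For every $\tau\in\mathcal T$, there is a $\tau$-late valuation.}

Define $v\big(\sum_\alpha a_\alpha(x-y)^\alpha\big)=\min_\alpha\{\ord(a_\alpha)+(u+1)|\alpha|\}$. For $g\in R$, we have $\min\{v(g),u+1\}=\min\{\ord(g(y)),u+1\}$. Hence $v(I_j)\ge u+1$ for $j\le\mu$, whereas $v(\fa_\tau)\le v(I_N)+N\tau=u+N\tau<u+1$.

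\medskip
\noindent\emph{(b) If $v$ is $\tau$-late and $\tau'\in\mathcal T$ satisfies $\tau'<\tau$, then $v$ is $\tau'$-late and}
$$\ell_{\tau'}(v)\le\ell_\tau(v)-(\mu+1)(\tau-\tau').$$

We have $v(\fa_\tau)=v(I_i)+i\tau$ for some $i\ge\mu+1$, so
$$v(\fa_{\tau'})\le v(I_i)+i\tau'\le v(\fa_\tau)-(\mu+1)(\tau-\tau').$$
This gives the inequality for the levels. For $j\le\mu$, it also gives $v(I_j)+j\tau'>v(\fa_\tau)-j(\tau-\tau')>v(\fa_{\tau'})$.

\medskip
\noindent\emph{(c) If $v$ is $\tau$-late, there are a $\tau$-late valuation $v'$ and $\lambda\in\cL$ such that $\ell_\tau(v')=\lambda(\tau)\le\ell_\tau(v)$.}

Choose $b\in\fa_\tau$ with $v(b)=v(\fa_\tau)$. The valuation ring of $v$ contains $R[\fa_\tau/b]$, and so it contains its normalization $S$. Let $\fp=\{g\in S\mid v(g)>0\}$. Then $\pi\in\fp$ and, since $v$ is $\tau$-late,
\begin{equation}\label{eq:center}
\pi^{j\tau}I_j/b\subset\fp\quad\hbox{for every }j\le\mu.
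\end{equation}

The primes minimal over $\pi S$ and contained in $\fp$ form a finite nonempty set. Scale their valuations so that $\pi$ has value $1$. Let $\fq$ be one of these primes whose valuation $w$ gives $b$ the least value, and write $w(b)=a/e$ with integers $a\ge0$ and $e>0$. The element $b^e/\pi^a$ has nonnegative value at every height one prime of the normal domain $S_\fp$. For the primes containing $\pi$, this is due to the choice of $\fq$, and for the others it holds because $b\in S$. Hence $b^e/\pi^a\in S_\fp$. It follows that $v(b)\ge a/e$, and so $\ell_\tau(v)\ge w(b)$.

Now take a valuation ring of the residue field of $S_\fq$ that dominates the local domain $S_\fp/\fq S_\fp$. Its inverse image in $S_\fq$ is a valuation ring of the fraction field of $R$. Let $v'$ be the associated valuation. It is nonnegative on $S$, so $v'(\fa_\tau)=v'(b)$. It is positive on $\fp$, so $v'(\pi)>0$ and, by \eqref{eq:center}, $v'$ is $\tau$-late.

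Every element with positive $w$-value has positive $v'$-value. Applying this to quotients of powers of $b$ and $\pi$, we see that $v'(b)<c$ for rational $c>w(b)$ and $v'(b)>c$ for rational $c<w(b)$. Therefore $\ell_\tau(v')=w(b)=w(\fa_\tau)$, and Lemma \ref{lem:slopes} proves the claim.

\medskip
By (a) and (c), for every $\tau\in\mathcal T$ there is a least level $c(\tau)$ among the $\tau$-late valuations, and $c(\tau)=\lambda_\tau(\tau)$ for some $\lambda_\tau\in\cL$. As $|\mathcal T|>|\cL|$, there are $\tau'<\tau$ in $\mathcal T$ with $\lambda_{\tau'}=\lambda_\tau$. The bound for the slopes gives $c(\tau)-c(\tau')\le\mu(\tau-\tau')$. On the other hand, (b) applied to a $\tau$-late valuation of level $c(\tau)$ gives $c(\tau)-c(\tau')\ge(\mu+1)(\tau-\tau')$. This is a contradiction.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $B$ be a $\Q$-algebra, let $f_1,\dots,f_s\in B[x_1,\dots,x_n]$ and let $\xi_1,\dots,\xi_r$ be $B$-linear derivations of $B[x_1,\dots,x_n]$. Let $\Delta_n\subset\cA_0\subset\dots\subset\cA_n\subset(\Z_{\ge0})^n$ be finite sets such that $\cA_j$ contains the supports of the derivatives of order at most $j$. Then
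$$I_\infty\subset\overline{I_\mu}\quad\hbox{for}\quad\mu=MV_{n+1}\big(\widetilde\cA_0,\ \widetilde\cA_1\cup\{e_0\},\dots,\widetilde\cA_n\cup\{ne_0\}\big).$$
In particular, if the polynomials have degree at most $D\ge1$ and the derivations have coefficients of degree at most $d\ge1$, every derivative is integral over the ideal of the derivatives of order at most $n\prod_{j=0}^{n-1}(D+j(d-1))$.
\end{theorem}

\begin{proof}
Replacing $B$ by the $\Q$-algebra generated by the coefficients of the $f_l$ and the $\xi_i$, we may assume that $B$ is Noetherian. Let $\varphi\colon B[x]\to k[[\pi]]$ be a homomorphism. Applying $\varphi$ to the coefficients, we obtain polynomials and derivations over $k[[\pi]]$. Their derivatives are the polynomials $Y^\varphi$ obtained in the same way from the original derivatives $Y$, so the same sets $\cA_j$ can be used for them. Moreover, $\varphi(Y)=Y^\varphi(y)$ for $y=(\varphi(x_1),\dots,\varphi(x_n))$. By Proposition \ref{prop:arcs}, $\varphi(I_\infty)\subset\varphi(I_\mu)\,k[[\pi]]$. The first statement follows from (F1), and the second from Remark \ref{rem:dense}.
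\end{proof}

The next two examples compare this bound with the earlier ones, for dense and for sparse data.

\begin{example}\label{ex:universal}
Let $f$ and $\xi$ be the polynomial of degree $D$ and the vector field of degree $d$ with indeterminate coefficients. Then $B$ is a polynomial ring in $p=\binom{D+n}{n}+n\binom{d+n}{n}$ parameters. With $d_j=D+j(d-1)$,
\begin{itemize}
\item Theorem \ref{thm:main} bounds the reduced Bautin index by $n\,d_0\cdots d_{n-1}$;
\item the bound that follows from \cite{NY99} is doubly exponential in $n+p$;
\item the bound in \cite[Corollary 1]{Binyamini16}, which concerns only the radical and assumes $D\ge n-1$, is $2^{n+1}d_{n-1}^{\,n}$.
\end{itemize}
For a lower bound, specialize to $f=x_n^D$ and $\xi=\partial_1+x_1^d\partial_2+\dots+x_{n-1}^d\partial_n$. On the trajectory through the origin, $f$ vanishes to order exactly $D(1+d+\dots+d^{n-1})$, so the reduced Bautin index is at least this number. Hence our bound is attained when $n=1$ and when $D=d=1$. For $D=d$, the index lies between $d^n$ and $n\cdot n!\,d^n$.
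\end{example}

\begin{example}\label{ex:sparse}
Let $\delta\ge1$ and $z=x_1\cdots x_n$. Consider $f=g_0(z)+\sum_ig_i(z)\,x_i$ and $\xi=\sum_ih_i(z)\,x_i\partial_i$, where the $g_i$ and $h_i$ are univariate polynomials of degree at most $\delta$ over $B$. We may take
$$\cA_j=\Delta_n+\{\,i(e_1+\dots+e_n)\mid0\le i\le(j+1)\delta\,\},$$
for which $n!\,Vol_n(\cA_j)=1+n^2(j+1)\delta$. Then $\mu\le n+n^3(n+1)\delta$ and, over a field, the Noether exponent of $I_\infty$ is at most $n+n^4\delta$. The bounds in terms of the degrees $D=d=n\delta+1$ exceed $(n\delta)^n$.
\end{example}

\subsection{Degree bounds for the Nullstellensatz}

Together, Theorems \ref{thm:Noether} and \ref{thm:main} bound the exponent, the orders and the degrees at the same time.

\begin{corollary}\label{coro:Nullst}
Let $B=k$ be a field. Then $I_\infty^{\,n}\subset I_\mu$ and $(\sqrt{I_\infty})^{nM}\subset I_\mu$.

Moreover, with the notation of Remark \ref{rem:dense}, let $N=(n+1)\,d_0\cdots d_n$. If a nonzero polynomial $g\in k[x]$ vanishes at the common zeros in $\overline k^n$ of all the derivatives, then
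$$g^N=\sum_Yh_YY\quad\hbox{with}\quad\deg(h_YY)\le N(1+\deg(g)),$$
where $h_Y\in k[x]$ and $Y$ runs over the derivatives of order at most $N$. If there are no common zeros, this applies to $g=1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and (F3), $\overline{I_\infty^{\,n}}=\overline{I_\mu^{\,n}}\subset I_\mu$. This and Theorem \ref{thm:Noether} give the two inclusions.

For the last statement, consider in $k[x_0,x]$ the polynomials $x_0^Df_l(x/x_0)$ and the derivations $\sum_{h=1}^nx_0^d\,(\xi_ix_h)(x/x_0)\,\partial_h$. Their derivatives are homogeneous, and setting $x_0=1$ gives back the original ones. The form $G=x_0^{1+\deg(g)}g(x/x_0)$ vanishes at their common zeros. By the second inclusion and Remark \ref{rem:dense} in $n+1$ variables, $G^N$ is a combination of their derivatives of order at most $N$. We take the homogeneous part of degree $N(1+\deg(g))$ of this identity and set $x_0=1$.
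\end{proof}

\subsection{Cyclicity}

The passage from integral dependence to the counting of zeros follows \cite{FY97} and \cite{HRT99}; we include the short argument. Let $B=\C[a_1,\dots,a_p]$, and consider one polynomial $f$ and one vector field $\xi$ over $B$. For $z=(a,y)\in\C^p\times\C^n$, let $\gamma_z(t)$ be the trajectory of $\xi$, with parameter value $a$, such that $\gamma_z(0)=y$. Put $F_z(t)=f(a,\gamma_z(t))$, so that $F_z^{(j)}(0)=(\xi^jf)(z)$.

\begin{corollary}\label{coro:cyclicity}
For every compact set $K\subset\C^p\times\C^n$, there are constants $C>0$ and $\varepsilon_0>\varepsilon>0$ such that, for every $z\in K$,
$$\max_{|t|\le\varepsilon_0}|F_z(t)|\le C\max_{0\le j\le\mu}|F_z^{(j)}(0)|,$$
and $F_z$ either vanishes identically or has at most $\mu$ zeros, counted with multiplicities, in the complex disc $|t|<\varepsilon$.
\end{corollary}

\begin{proof}
Choose $\varepsilon_0$ such that the trajectories $\gamma_z$, for $z\in K$, are holomorphic and uniformly bounded on a neighborhood of $|t|\le\varepsilon_0$. As $B[x]$ is Noetherian, there is an identity $\xi^{N+1}f=\sum_{j\le N}h_j\,\xi^jf$ for some $N$. So the functions $F_z$ satisfy monic linear differential equations of order $N+1$ with uniformly bounded coefficients. By Gronwall's inequality,
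$$\max_{|t|\le\varepsilon_0}|F_z(t)|\le C_1\max_{j\le N}|(\xi^jf)(z)|.$$

By Theorem \ref{thm:main}, each $g=\xi^jf$ satisfies an equation $g^e+b_1g^{e-1}+\dots+b_e=0$ with $b_i\in I_\mu^{\,i}$. Hence, for $z\in K$,
\begin{equation}\label{eq:domination}
|g(z)|\le2\max_i|b_i(z)|^{1/i}\le C_g\max_{i\le\mu}|(\xi^if)(z)|.
\end{equation}
This proves the inequality.

If no $\varepsilon$ had the stated property, there would be $z_\nu\in K$ such that $F_{z_\nu}\not\equiv0$ has at least $\mu+1$ zeros in $|t|<1/\nu$. Divide $F_{z_\nu}$ by $\max_{j\le\mu}|F_{z_\nu}^{(j)}(0)|$, which is nonzero by the inequality. The resulting functions are bounded by $C$, so a subsequence converges locally uniformly on $|t|<\varepsilon_0$. The limit vanishes at $0$ to order at most $\mu$, which contradicts Hurwitz's theorem.
\end{proof}

We end with an example that uses both several derivations and the sparse form of the bound.

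\begin{example}\label{ex:brackets}
Let $X_1,\dots,X_r$ be polynomial vector fields on $\C^n$ of degree at most $d\ge1$, and let
$$\nu=1+2n\binom{2n}{n}\big(d+2n(d-1)\big)^n.$$
We claim that, on any compact set $K\subset\C^n$, every iterated Lie bracket $X$ of these fields is a linear combination, with bounded coefficients, of the brackets of length at most $\nu$.

For a vector field $X$, write $\sigma_X=\sum_hX(x_h)\,y_h\in\C[x,y]$. Take the polynomials $\sigma_{X_i}$ and the derivations given by the Poisson bracket with them. The derivatives of order $j$ are, up to sign, the polynomials $\sigma_{X'}$, where $X'$ is a nested bracket of length $j+1$. They are linear in $y$ and have degree at most $d+j(d-1)$ in $x$. So their supports lie in a product of two simplices, and Remark \ref{rem:dense} in $2n$ variables gives $\mu\le\nu-1$. As in \eqref{eq:domination},
$$|\sigma_X(x,y)|\le C\max_{X'}|\sigma_{X'}(x,y)|\quad\hbox{for $x\in K$ and $\|y\|\le1$},$$
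where $X'$ runs over the brackets of length at most $\nu$. By homogeneity, this holds for all $y$. By duality, $X(x)=\sum c_{X'}X'(x)$ with $\sum|c_{X'}|\le C$.

Singly exponential bounds for the length of the brackets needed to span at each point were known (see \cite{Gabrielov99}). Here the coefficients remain bounded near the points where the dimension of the span drops. For fixed $n$, our bound has order $d^n$, whereas using only the degrees would give $d^{2n}$.
\end{example}

\end{document}
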